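\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sF}{\mathcal F}
\newcommand{\sN}{\mathcal N}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Failure of the boundary Harnack principle in H\"older domains for every $p>2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
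For every $p>2$ we construct a H\"older domain, in a dimension depending on $p$, in which the boundary Harnack principle for $p$-harmonic functions fails. We also prove that the principle holds, in all dimensions, when the H\"older exponent exceeds $(p-2)/(2p-2)$. The resulting critical exponent is comparable to $p-2$ as $p\downarrow2$.
\end{abstract}

\section{Introduction}

Let $1<p<\infty$ and let $\Omega\subset\bR^n$ be a domain. A function is \emph{$p$-harmonic} if it is a continuous weak solution of $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)=0$. Positive $p$-harmonic functions satisfy the elliptic Harnack inequality. We say that the \emph{boundary Harnack principle} (BHP) holds in $\Omega$ if for each $x_*\in\partial\Omega$ and $r_0>0$ there exist $r_1>0$ and $C<\infty$ such that
\begin{equation}\label{e:bhp}
\frac{u(x)}{v(x)}\le C\,\frac{u(y)}{v(y)}\quad\text{for }x,y\in\Omega\cap B(x_*,r_1),
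\end{equation}
whenever $u,v$ are positive and $p$-harmonic in $\Omega\cap B(x_*,r_0)$ and vanish continuously on $\partial\Omega\cap B(x_*,r_0)$.

For $p=2$ the BHP holds in Lipschitz \cite{Anc}, non-tangentially accessible \cite{JK} and uniform \cite{Aik01} domains. Barlow and Murugan \cite{BM} showed that in inner uniform domains very little is needed from the operator: for a symmetric diffusion with regular Green functions, the elliptic Harnack inequality suffices. In rougher domains the structure of the equation matters. By a \emph{H\"older domain of order $\alpha$} we mean the region above the graph of an $\alpha$-H\"older function. Ba\~nuelos, Bass and Burdzy \cite{BBB}, extending \cite{BB91}, proved the BHP for linear divergence form operators in H\"older domains of every order $\alpha>0$; see \cite{DS} for an analytic proof. For non-divergence form operators the threshold is $\alpha=1/2$ \cite{BB94}.

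For $p\ne2$ the BHP was proved in Lipschitz domains by Lewis and Nystr\"om \cite{LN}, and recently in all uniform domains by Hara \cite{Ha}. The $p$-Laplacian is variational, homogeneous and invariant under rigid motions, so it is natural to expect that the theorem of \cite{BBB} also extends to it. Our main result is that it does not, however close $p>2$ is to $2$.

\begin{theorem}\label{T:main}
Let $p>2$. There exist $n\ge3$, $\alpha\in(0,1)$, a H\"older domain $\Omega\subset\bR^n$ of order $\alpha$, a point $x_*\in\partial\Omega$, and bounded positive $p$-harmonic functions $u,v$ in $\Omega\cap B(x_*,1)$ which vanish continuously on $\partial\Omega\cap B(x_*,1)$, such that
\[
\limsup_{\Omega\ni x\to x_*}\frac{u(x)}{v(x)}=\infty .
\]
For $2<p\le3$ one can take $\alpha\ge c_0(p-2)$, where $c_0>0$ is an absolute constant.
\end{theorem}

The next theorem shows that the order $p-2$ is the right one.

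\begin{theorem}\label{T:pos}
Let $p>2$, $n\ge2$ and $\alpha>(p-2)/(2p-2)$. Then the BHP for $p$-harmonic functions holds in every H\"older domain of order $\alpha$ in $\bR^n$.
\end{theorem}

\begin{remark}
(1) Let $\alpha_c(p)$ be the infimum of those $\alpha$ for which the BHP holds in all H\"older domains of order $\alpha$, in all dimensions. By \cite{BBB}, $\alpha_c(2)=0$. The two theorems give
\[
0<\alpha_c(p)\le\frac{p-2}{2p-2}\quad(p>2),\qquad \alpha_c(p)\asymp p-2\quad(2<p\le3).
\]
(2) Theorem \ref{T:main} rules out \eqref{e:bhp} even with $C$ and $r_1$ depending on $u$ and $v$. By adding variables, it holds in all larger dimensions.\\
(3) Our dimension is large: it is of order $(p-2)^{-2}$ as $p\downarrow2$. We do not determine the least possible dimension or the exact value of $\alpha_c(p)$, and we do not consider $p<2$.
\end{remark}

Informally, the example works as follows. A forest of thin vertical spikes acts on $p$-harmonic functions like a potential $V\ge0$. Small perturbations of a solution of $\Delta_pU=VU^{p-1}$ obey a linear equation, and so feel obstacles through their $2$-capacity. Large perturbations feel their $p$-capacity. We build a periodic $V$ which contains channels crossed by a hierarchy of tubes of small $2$-capacity and large $p$-capacity. A shallow trench filled with this medium is then shielded from the large values above it, while a small signal from its far end travels along the channels.

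Section \ref{s:prelim} collects some energy estimates. In Section \ref{s:pos} we prove Theorem \ref{T:pos}. The proof combines a De Giorgi iteration on the levels of $u/v$, as used in \cite{Ha}, with a nonlinear version of the chaining past sets of small capacity in \cite{BBB,DS}. Section \ref{s:pot} constructs $V$. In Section \ref{s:bar} we build barriers and replace $V$ by small holes. This replacement goes back to Marchenko and Khruslov and to Cioranescu and Murat \cite{CM}; we need polynomial error bounds, which we obtain from perturbed test functions in the spirit of \cite{Ev}. Theorem \ref{T:main} is proved in Section \ref{s:proof}. Competition between vertical and lateral decay also underlies the linear counterexamples of \cite{BB94} and of \cite{Aik16}, where the boundary is rougher than H\"older.

Throughout, $p>2$. The letters $c,C$ denote positive constants whose values may differ at each occurrence. From Section \ref{s:pot} on they depend only on $p$.

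\section{$p$-harmonic functions}\label{s:prelim}

Write $\sA(Z)=|Z|^{p-2}Z$. Subsolutions and supersolutions of $\Delta_pu=0$ are always continuous and in $W^{1,p}_{\rm loc}$. We use the following standard facts from \cite{HKM}: the comparison principle, the pasting lemma, the Harnack inequality, and solvability of the continuous Dirichlet problem in a bounded domain with an exterior cone at each boundary point. We also use three estimates from the same source.
\begin{enumerate}[(i)]
\item A subsolution $w\ge0$ in $B(x,r)$ satisfies $w(x)\le Cr^{-n/p}\|w\|_{L^p(B(x,r))}$.
\item If $w\ge0$ is a supersolution in $B(x,r)$ and $w\ge b$ on half of $B(x,r/4)$, then $w(x)\ge cb$.
\item A positive supersolution $w$ in $D$ satisfies $\int\zeta^p|\nabla\log w|^p\le C\int|\nabla\zeta|^p$ for Lipschitz $\zeta\ge0$ with compact support in $D$.
\end{enumerate}

The first lemma is a Caccioppoli inequality related to the ground state representation of \cite{PTT}.

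\begin{lemma}\label{L:cacc}
Let $D$ be bounded and open, let $U\ge0$ be a bounded subsolution and $S\ge0$ a supersolution in $D$, and let $\zeta\ge0$ be Lipschitz on $\bR^n$. Suppose that $\limsup(U-S)\le0$ at each point of $\partial D\cap\supp\zeta$, and set $w=(U-S)_+$. Then $\zeta w\in W^{1,p}_0(D)$ and
\[
\int_D|\nabla(\zeta w)|^p\le C\int_DU^{p-2}w^2|\nabla\zeta|^p .
\]
\end{lemma}

\begin{proof}
Replacing $S$ by $S+\eps$ and letting $\eps\downarrow0$ at the end, we may assume that $\zeta w$ has compact support in $D$ and $\inf S>0$. Put $a=(|\nabla S|+|\nabla w|)^{p-2}$ and, integrating over $\{w>0\}$,
\[
I=\int\zeta^pa|\nabla w|^2,\qquad J=\int\zeta^p|\nabla S|^p\frac{w^2}{U^2},\qquad T=\int\zeta^{p-2}a\,w^2|\nabla\zeta|^2 .
\]
On this set $(\sA(\nabla U)-\sA(\nabla S))\cdot\nabla w\ge ca|\nabla w|^2$ and $|\sA(\nabla U)-\sA(\nabla S)|\le Ca|\nabla w|$. Testing the inequalities for $U$ and $S$ with $\zeta^pw$ gives $I\le C(IT)^{1/2}$. Testing the one for $S$ with $\zeta^pw^2/(S+w)$ gives $J\le CJ^{1/2}(I+T)^{1/2}$. Hence $I+J\le CT$. Since $w\le U$, H\"older's inequality gives
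\[
T\le C(I+J)^{1-2/p}\Big(\int U^{p-2}w^2|\nabla\zeta|^p\Big)^{2/p}.
\]
So $I\le C\int U^{p-2}w^2|\nabla\zeta|^p$, and the lemma follows.
\end{proof}

In a thin domain this makes solutions forget distant boundary values, up to a small loss in the exponent.

\begin{lemma}\label{L:forget}
Let $I$ be a bounded open interval and $D\subset\bR^{n-1}\times I$ a bounded open set such that $\lambda\|g\|_p\le\|\nabla g\|_p$ for $g\in W_0^{1,p}(D)$. Let $0\le U\le1$ be a subsolution and $S\ge0$ a supersolution in $D$, with $\limsup(U-S)\le0$ on $\partial D\cap\{x_n\in I\}$. Then for $\eps\in(0,1]$ and integers $j\ge0$,
\[
\int_{D_j}(U-e^{\eps j}S)_+^p\le e^{-j}|D|,\quad\text{where } D_j=D\cap\Big\{\dist(x_n,\partial I)>\frac{C_1j}{\eps\lambda}\Big\}
\]
and $C_1=C_1(p)$.
\end{lemma}

\begin{proof}
Let $w_j=(U-e^{\eps j}S)_+$ and $Y_j=\int_{D_j}U^{p-2}w_j^2$. On $\{w_{j+1}>0\}$ we have $w_j\ge\eps U/2$. Using Lemma \ref{L:cacc} with a cutoff $\zeta(x_n)$ between $D_{j+1}$ and $D_j$,
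\[
Y_{j+1}\le C\eps^{2-p}\int(\zeta w_j)^p\le C\eps^{2-p}\lambda^{-p}(\eps\lambda/C_1)^pY_j\le Y_j/e
\]
if $C_1$ is large. Finally $Y_0\le|D|$ and $w_j\le U$.
\end{proof}

\begin{lemma}\label{L:cap}
Let $k>p$, let $I\subset\bR^k$ be a cube of side $\ell$, and let $E\subset I$ have measure $\rho^k>0$. Then for $g\in W^{1,p}(I)$, with $C=C(k,p)$,
\[
\rho^{k-p}\ell^{-k}\int_I|g|^p\le C\int_I|\nabla g|^p+C\rho^{-p}\int_E|g|^p .
\]
\end{lemma}

\begin{proof}
Let $g_I$ be the mean of $g$ and $p^*=kp/(k-p)$. Then
\[
|g_I|\le|E|^{-1/p}\|g\|_{L^p(E)}+|E|^{-1/p^*}\|g-g_I\|_{L^{p^*}(I)}.
\]
Now use $\ell^{-1}\|g-g_I\|_p+\|g-g_I\|_{p^*}\le C\|\nabla g\|_p$ and $\rho\le\ell$.
\end{proof}

\section{Proof of the BHP for large exponents}\label{s:pos}

In this section we prove Theorem \ref{T:pos}. We may assume that $\alpha<1$ and $x_*=0$. Let $\Omega=\{x_n>f(x')\}$ and $\sC(s)=\{|x'|<sa,\ |x_n|<sb\}$, with $a,b$ chosen so that $\overline{\sC(4)}\subset B(0,r_0)$ and $|f|\le b/2$ for $|x'|\le4a$. Normalize $u$ and $v$ to equal $1$ at $(0,b)$. Constants in this section do not depend on $u$ or $v$.

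\begin{lemma}\label{L:thin}
Let $A\ge C$, and let $g\in W_0^{1,p}(\Omega\cap\sC(3))$ be such that $\{g\ne0,\ |\log v|\le A\}$ has measure at most $e^{-A}$. Then $\|g\|_p\le CA^{-1/(1-\alpha)}\|\nabla g\|_p$. The same holds with $u$ in place of $v$.
\end{lemma}

\begin{proof}
We claim that there are $\eps,C_2$ such that, for small $r$, every coordinate cube $Q$ of side $r$ which meets $\sC(3)$ has one of the following properties:
\begin{enumerate}[(a)]
\item $\eps\|h\|_{L^p(Q)}\le r\|\nabla h\|_{L^p(Q)}$ for all $h\in C_c^\infty(\Omega)$;
\item $|\log v|\le C_2r^{\alpha-1}$ on a subset of $Q\cap\Omega$ of measure $2^{-n-1}r^n$.
\end{enumerate}
Given this, choose $r$ with $C_2r^{\alpha-1}=A$. Then $g$ vanishes on a fixed proportion of each cube of type (b), and the lemma follows by summing Poincar\'e inequalities over a grid.

Suppose (a) fails for some $h$, normalized by $\int_Q|h|^p=r^n$. Let $\psi=\min(2|h|,1)$. Then $\int_Q|\nabla\psi|^p\le C\eps^pr^{n-p}$, and $\psi=1$ on $Q$ outside a set of measure $C\eps^pr^n$. Let $Q_j,\psi_j$ be the translates of $Q,\psi$ by $(jr/4)e_n$, for $0\le j\le j_*=\lceil Cr^{\alpha-1}\rceil$. Each $\psi_j$ is supported in $\Omega$. Let $Q_j'$ be the cube concentric with $Q_j$ of half the side, and $m_j$ a median of $\log v$ on $Q_j'$, where $v=0$ off $\Omega$. By (iii), $\int_{Q_j'}\psi_j^p|\nabla\log v|^p\le Cr^{n-p}$.

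Each of the two functions $\psi_j\min(1,(\log v-m_j)_\pm/T)$ vanishes on half of $Q_j'$, and has $p$-energy at most $C(T^{-p}+\eps^p)r^{n-p}$ there. For $T$ large and $\eps$ small, the Poincar\'e inequality shows that $|\log v-m_j|\le T$ on nine tenths of $Q_j'$. Consecutive cubes share half their volume, so $|m_{j+1}-m_j|\le2T$.

Since $Q$ meets $\Omega$, the cube $Q_{j_*}$ lies at height at least $r^\alpha$ above the graph. A point at height $t$ above the graph is at distance at least $ct^{1/\alpha}$ from it. The Harnack inequality along vertical lines therefore gives $|m_{j_*}|\le C+C\int_{r^\alpha}^\infty t^{-1/\alpha}dt\le Cr^{\alpha-1}$. So $|m_0|\le Cr^{\alpha-1}$, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:pos}]
We first show that $u\le C$ in $\Omega\cap\sC(2)$. Suppose $x\in\sC(5/2)$ and $u(x)\ge2e^A$ with $A$ large. Let $r=A^{-1/(1-\alpha)}$ and $w=(u-u(x)/2)_+$, extended by zero. Lemma \ref{L:thin}, and Lemma \ref{L:cacc} with $U=w$ and $S=0$, give
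\[
\int_{B(x,s)}w^p\le e^{-1}\int_{B(x,s+Cr)}w^p
\]
for small $s$. Iterating a bounded number of times and using (i), we find a point within distance $Cr$ of $x$ at which $u\ge2u(x)$. Now $\sum_i(A+i\log2)^{-1/(1-\alpha)}\to0$ as $A\to\infty$. So a large enough value of $u$ in $\sC(2)$ would make $u$ unbounded in $\sC(5/2)$, which is impossible.

The hypothesis on $\alpha$ allows us to fix $\sigma>1$ with $\sigma(2p-2)<p/(1-\alpha)$. For $j\ge j_0$, with $j_0$ large, let
\[
t_{j+1}=t_j(1+j^{-\sigma}),\qquad s_{j+1}=s_j-j^{-\sigma},\qquad s_{j_0}=2,
\]
so that $s_j\ge1$. Put $w_j=(u-t_jv)_+$ and $Y_j=\int_{\Omega\cap\sC(s_j)}u^{p-2}w_j^2$. By the Harnack inequality, $\{v\le C/t\}\cap\sC(2)$ lies in an arbitrarily thin neighbourhood of $\partial\Omega$ when $t$ is large. So we can choose $t_{j_0}\ge1$, independently of $u,v$, with $Y_{j_0}\le e^{-j_0}$.

Assume that $Y_j\le e^{-j}$. Let $w=(u-\frac12(t_j+t_{j+1})v)_+$, and let $\zeta$ be a cutoff between $\sC(s_{j+1})$ and $\sC(s_j)$. On $\{w>0\}$ we have $u^{p-2}w_j^2\ge j^{-2\sigma}v^p/4$. With $A=j/(2p)$, the set $\{\zeta w\ne0,\ |\log v|\le A\}$ thus has measure at most $4j^{2\sigma}e^{-j/2}\le e^{-A}$. On $\{w_{j+1}>0\}$ we have $w\ge cj^{-\sigma}u$. Hence by Lemmas \ref{L:thin} and \ref{L:cacc},
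\[
Y_{j+1}\le Cj^{\sigma(p-2)}\int(\zeta w)^p\le Cj^{\sigma(2p-2)-p/(1-\alpha)}Y_j\le e^{-j-1}.
\]
Thus $u\le(\lim t_j)\,v$ in $\Omega\cap\sC(1)$. Interchanging $u$ and $v$ gives \eqref{e:bhp}.
\end{proof}

\section{A periodic potential}\label{s:pot}

For a $C^2$ function $\Psi$ set
\[
\sN[\Psi]=e^{(1-p)\Psi}\Delta_pe^\Psi=\Delta_p\Psi+(p-1)|\nabla\Psi|^p .
\]
The linearization of $\sN$ at a function $\vp$ is
\[
\sN'\chi=\dv\big(D\sA(\nabla\vp)\nabla\chi\big)+p(p-1)\sA(\nabla\vp)\cdot\nabla\chi .
\]
Fix the integers
\begin{equation}\label{e:Mk}
M=\big\lceil\max\big(p,\tfrac{23}{p-2}\big)\big\rceil,\qquad k=2M+23,\qquad\text{so that}\quad p<k\le pM .
\end{equation}
Let $d=2+kM$, and write points of $\bR^d$ as $x=(s,z,y_1,\dots,y_M)$ with $s,z\in\bR$ and $y_i\in\bR^k$. The construction depends on a parameter $R$, and \emph{all statements below are for $R$ sufficiently large}. Set
\begin{gather*}
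\mu=R^{2/3},\quad N=R^8,\quad P=R^7,\quad \nu=\tfrac34N,\quad\Lambda=\nu P=\tfrac34R^{15},\\
\ell_i=R^{-i},\quad\lambda=\mu R^{2/(3p)},\quad B=R^{8M+60},\quad L(x)=\nu z-\mu s .
\end{gather*}
Note that $\lambda^p=\mu^{p-2}R^2\le R^p$.

\begin{proposition}\label{P:pot}
There exist $\vp,\chi\in C^4(\bR^d)$, whose derivatives of orders $1$ to $4$ are bounded by $B$, such that $\partial_s\vp=\mu$, $\partial_s\chi=0$, $|\vp+L|\le C\Lambda$ and $|\chi-z/P|\le4$, and such that $V=\sN[\vp]$ has the following properties:
\begin{enumerate}[(a)]
\item $V\ge1$ and $|\nabla\vp|^{p-2}(|D^2\vp|+|\nabla\vp|^2)\le CV$;
\item $\lambda^p\int|g|^p\le C\int(|\nabla g|^p+V|g|^p)$ for all Lipschitz $g$ with compact support in $\bR^d$;
\item $\sN'\chi\ge-CR^{-20}V$.
\end{enumerate}
\end{proposition}

Property (b) will use $k\le pM$, and (c) will use $k\ge2M+23$. These are compatible only because $p>2$.

\subsection{The function $\vp$}

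For $j\in\bZ$ let $z_j=z-jP$. \emph{Layer $j$} consists of the following quadratic polynomials, which we call \emph{pieces}. The \emph{channel} is
\[
q_j=\mu s-\Lambda j-Rz_j^2 .
\]
For $1\le i\le M$, the \emph{tubes of generation $i$} are
\[
q=q_j+N\Big(3(M-i)+4-z_j-\frac{|y_i-b|^2}{\ell_{i+1}^2}-\frac{|y_{i-1}-b'|^2}{k\ell_{i-1}^2}\Big),\quad b\in\ell_i\bZ^k,\ b'\in\ell_{i-1}\bZ^k .
\]
For $i=1$ the index $b'$ and the last fraction are omitted. That fraction is at most $1/4$ when $b'$ is a nearest lattice point to $y_{i-1}$. Define
\[
\vp=\log\sum_qe^q,\qquad w_q=e^{q-\vp},
\]
the sum being over all pieces of all layers. We call $q$ \emph{inactive} at $x$ if some piece exceeds it there by at least $N$, and \emph{active} otherwise. We record that
\begin{equation}\label{e:layers}
q_{j+l}-q_j=-NP(l^2+\tfrac34l)+2Nlz_j .
\end{equation}

The function $\vp+L$ is independent of $s$ and is $P$-periodic in $z$. To estimate it, let $0\le z\le P$ and put $J=1+|j|+|y_i-b|/\ell_i+|y_{i-1}-b'|/\ell_{i-1}$, omitting terms which do not occur in $q$. Then
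\[
q-q_0\le CNP-cNJ^2,\qquad|\nabla q|+|D^2q|\le CR^{2M+10}J,
\]
and at most $CJ_0^{2k+1}$ pieces have $J\le J_0$. In particular $w_q\le e^{-cNJ^2}$ when $J\ge R^4$. It follows that $|\vp+L|\le C\Lambda$, that the derivatives of $\vp$ of orders $1$ to $4$ are at most $C(R^{2M+14})^4\le B$, and that
\begin{equation}\label{e:inactive}
\sum_{q\text{ inactive}}w_q\,(1+|\nabla q|+|D^2q|)^4\le e^{-N/2}.
\end{equation}

\begin{lemma}\label{L:active}
Every active tube satisfies $|\nabla q|\ge N/3$. Every active piece satisfies $|D^2q|\le CR^{-1/3}|\nabla q|^2$.
\end{lemma}

\begin{proof}
For a channel, $|D^2q_j|=2R$ and $|\nabla q_j|^2\ge\mu^2=R^{4/3}$. Let $q$ be an active tube of layer $j$ and generation $i$, so that $|D^2q|\le CR^{2i+10}$. By \eqref{e:layers}, $q_{j-1}-q\ge N(-z_j-P/4-3M-1)$. Hence $z_j\ge-P/3$, and $\partial_zq=-2Rz_j-N\le-N/3$. This proves the first assertion, and the second for $i=1$.

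Let $i\ge2$. If $|y_{i-1}-b'|\le\ell_i$, then some tube of generation $i-1$ with centre $b'$ exceeds $q$ by at least $N(3-1-\frac14)$. So $|y_{i-1}-b'|>\ell_i$, and $|\nabla q|\ge2N\ell_i/(k\ell_{i-1}^2)=2R^{i+6}/k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pot}(a)]
Let $Q=\sum w_q|\nabla q|^2$, so that $Q\ge|\nabla\vp|^2\ge\mu^2$, and let
\[
Y=D^2\vp+\nabla\vp\otimes\nabla\vp=\sum w_q(\nabla q\otimes\nabla q+D^2q).
\]
With $e=\nabla\vp/|\nabla\vp|$ we have $V=|\nabla\vp|^{p-2}(\tr Y+(p-2)Ye\cdot e)$. By Lemma \ref{L:active} and \eqref{e:inactive}, $\sum w_q|D^2q|\le CR^{-1/3}Q$. Therefore $|D^2\vp|\le CQ$ and
\begin{equation}\label{e:VQ}
V\ge\tfrac12|\nabla\vp|^{p-2}Q .
\end{equation}
This gives (a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:pot}(b)]
Fix all variables except $y_M$, and let $y_M$ range over a cube $I$ of side $\ell_M$ centred at $b\in\ell_M\bZ^k$. It suffices to prove the inequality on each such cube. Choose $j$ with $|z_j|\le P/2$. Every active piece other than $q_j$ has $|\nabla q|\ge R$, and so does $q_j$ if $|z_j|\ge1$. By \eqref{e:VQ} we have $V\ge c\mu^{p-2}R^2=c\lambda^p$ throughout $I$, unless $|z_j|\le1$ and $w_{q_j}\ge\frac12$ at some point of $I$.

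In the remaining case all pieces which do not depend on $y_M$ are at most $q_j+\log2$. On $E=\{\frac12\ell_{M+1}<|y_M-b|<\ell_{M+1}\}$ some tube of generation $M$ is at least $q_j+\frac74N$. So the active pieces on $E$ are of generation $M$. They have centre $b$, since otherwise moving the centre to $b$ increases them by more than $N$. They therefore all have the same $y_M$-gradient $-2N(y_M-b)/\ell_{M+1}^2$. By \eqref{e:inactive} and \eqref{e:VQ}, $V\ge\ell_{M+1}^{-p}$ on $E$. Now apply Lemma \ref{L:cap}, noting that by \eqref{e:Mk}
\[
\ell_{M+1}^{k-p}\ell_M^{-k}=R^{p(M+1)-k}\ge R^p\ge\lambda^p .\qedhere
\]
\end{proof}

\subsection{The function $\chi$}

We choose $\chi$ so that it varies only where a single channel is active.

\begin{proof}[Proof of Proposition \ref{P:pot}(c)]
We define $\chi$ for $|z|\le P/2$, and extend it by $\chi(z+P)=\chi(z)+1$. Let $T=3M+2$ and $d_i=\dist(y_i,\ell_i\bZ^k)/\ell_{i+1}$. By \eqref{e:layers}, a tube of layer $l$ is at most $q_0-NP(l^2-l/4)+CN(1+|l|)$ when $|z|\le T+2$. From this, \eqref{e:layers} and the definition of the tubes, $q_0$ is the only active piece on the set
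\begin{equation}\label{e:pure}
\{T\le z\le T+2\}\ \cup\ \{-2\le z\le T,\ \ d_i^2\ge3M+4\text{ for all }i\}.
\end{equation}
By \eqref{e:inactive}, on this set the coefficients of $\sN'$ differ by at most $e^{-N/4}$ from those of the linearization at $q_0$. On functions independent of $s$ the latter is $G^{p-2}\mathcal L$, where $G^2=\mu^2+4R^2z^2$ and
\begin{gather*}
\mathcal L=\Delta_y+a\,\partial_z^2-\tilde a\,Rz\,\partial_z,\\
a=p-1-(p-2)\mu^2/G^2,\qquad \tilde a\,Rz=2p(p-1)Rz-G^{2-p}(G^{p-2}a)'.
\end{gather*}
Since $|G^{2-p}(G^{p-2}a)'|\le CR^2|z|/\mu^2=CR^{2/3}|z|$, both $a$ and $\tilde a$ lie in $[1,C]$.

Fix a smooth non-increasing $\vartheta$, equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,\infty)$. Let
\[
\theta_i=\vartheta(d_i/R)(1+d_i^2)^{-(k-3)/2},\qquad\Theta=\theta_1+\dots+\theta_M .
\]
In $\bR^k$ we have $-\Delta(1+|y|^2)^{-(k-3)/2}\ge(1+|y|^2)^{-(k-1)/2}$. Hence $-\Delta\theta_i\ge\ell_i^{-2}(\theta_i-CR^{3-k})$, and since $k=2M+23$,
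\begin{equation}\label{e:Theta}
-\Delta_y\Theta\ge R^2\Theta-CR^{-20}.
\end{equation}
Also $0\le\Theta\le M$, and $\Theta\ge c_*:=(3M+5)^{-(k-3)/2}$ if some $d_i^2\le3M+4$.

Let $A_1(z)=3\dist(z,[-1,T+1])^{22}$. Let $A_2(z)$ be a fixed smooth monotone function, equal to $3/c_*$ for $z\le T$ and to $1/M$ for $z\ge T+1$. Put
\[
\chi_0=3-A_1(z)-A_2(z)\Theta .
\]
With $\varrho=\dist(z,[-1,T+1])$ we have $\mathcal LA_1\le C\varrho^{20}-R\varrho^{21}\le CR^{-20}$. By \eqref{e:Theta}, $\mathcal L(A_2\Theta)\le(CR-R^2/M)\Theta+CR^{-20}$. So $\mathcal L\chi_0\ge-CR^{-20}$. Moreover $\{\chi_0>0\}$ is contained in the set \eqref{e:pure}, and $\chi_0\ge2$ on $\{z=T+1\}$.

Take smooth convex non-decreasing functions $F_0,F_1$ which equal the identity on $[\frac74,\infty)$, and equal $\frac12$ and $\frac32$ respectively on $(-\infty,0]$. Set $\chi=F_0(\chi_0)$ for $z\le T+1$ and $\chi=F_1(\chi_0)$ for $z\ge T+1$. The two formulas agree near $z=T+1$. Since $\chi=\frac12$ for $z\le-2$ and $\chi=\frac32$ for $z\ge T+2$, the extension is $C^4$, and it satisfies the stated bounds. Its derivatives vanish outside \eqref{e:pure}, and by convexity $\mathcal L\chi\ge-CR^{-20}$. On \eqref{e:pure} we have $G^{p-2}\le CV$ by (a), and (c) follows.
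\end{proof}

\section{Barriers}\label{s:bar}

We introduce three further parameters
\[
\tau=B^{-a_1},\qquad X=B^{a_2},\qquad\delta=B^{-a_3},
\]
with the exponents chosen in this order. We write $\Pi$ for a number of the form $B^a$. The exponent $a$ may change from line to line, and depends only on $p$ and on the $a_i$ already chosen. Constants depending on $M$ are absorbed by taking $R$ large. Thus $M$ enters none of these exponents, and they all remain bounded for $2<p\le3$. Set
\[
\sigma_0=R^{-19}\tau,\quad\eta=\sigma_0/8,\quad\kappa=R^{-1/(5p)},\quad H=\kappa X,\quad K=\mu X,\quad t_0=-H/2 .
\]
We take $a_2$ so large that $\sigma_0K\ge\Lambda\sqrt X$. Then $K/2\le K-\vp\le5K$ on
\[
\sU=\{(x,t)\in\bR^d\times\bR:\ -3<L(x)<3K+2,\ -H<t<0\}.
\]

\subsection{The equation with a potential}

Let $\sigma_1(t)=\sigma_0+c_1(t-t_0)^2/X^2$, where $c_1$ is a small constant. For $i=0,1$ define
\[
\psi_i^+=\vp+\sigma_i\,(K-\vp),\qquad\psi_i^-=\vp-\sigma_i\,(K-\vp)+\tau\chi .
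\]
On $\sU$ we have $|\nabla\psi_i^\pm|\ge\mu/2\ge1$, and the derivatives of $\psi_i^\pm$ of orders $1$ to $3$ are at most $\Pi$.

\begin{lemma}\label{L:psi}
We can choose $c_1,a_1,a_2$ so that $\sN[\psi_i^+]\le(1-4\eta)V$ and $\sN[\psi_i^-]\ge(1+4\eta)V$ on $\sU$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_i$ and $\psi=\psi_i^\pm$. Since $(\sigma')^2\le4c_1\sigma/X^2$, we have $w:=(\partial_t\psi)^2\le100c_1\sigma\mu^2$. The second derivatives of $\psi$ which involve $t$ are at most $\Pi/X$. So $\sN[\psi]=\sF(\nabla_x\psi,D_x^2\psi,w)+O(\Pi/X)$, where
\[
\sF(Z,Y,w)=(|Z|^2+w)^{\frac{p-2}2}\Big(\tr Y+(p-2)\frac{YZ\cdot Z}{|Z|^2+w}+(p-1)(|Z|^2+w)\Big).
\]
First omit the term $\tau\chi$. For a constant $b>0$,
\[
\sN[b\vp]=b^{p-1}\big(V+(b-1)(p-1)|\nabla\vp|^p\big).
\]
This is at most $(1-\sigma)V$ for $b=1-\sigma$, and at least $(1+\sigma)V$ for $b=1+\sigma$. For $w\le|Z|^2$ we have $|\partial_w\sF|\le C|Z|^{p-4}(|Y|+|Z|^2)$. So by Proposition \ref{P:pot}(a), the presence of $w$ changes $\sF$ by at most $Cc_1\sigma V$. Choose $c_1$ so that this is at most $\sigma V/4$.

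By Taylor's formula, the term $\tau\chi$ in $\psi_i^-$ contributes $\tau\sN'\chi+O(\Pi\tau(\sigma+\tau))$. Since $\tau\le R^{19}\sigma$, Proposition \ref{P:pot}(c) shows that this is at least $-(C/R+\Pi\tau)\sigma V$. Choose $a_1$ so that it is at least $-\sigma V/8$, and then $a_2$ so that the error $O(\Pi/X)$ is at most $\sigma_0/8$. As $\sigma/2\ge4\eta$, the lemma follows.
\end{proof}

\subsection{Replacing the potential by holes}

Let $m=\lfloor p\rfloor+2$ and $\beta=(m-p)/(p-1)$, and let $\omega$ be the area of the unit sphere in $\bR^m$. For $\xi\in\bR^m$ put $\rho=\dist(\xi,\delta\bZ^m)$, and define $r=r(x)$ by
\begin{equation}\label{e:r}
\omega\beta^{p-1}r^{m-p}=V(x)\delta^m .
\end{equation}
Then $(r/\delta)^\beta\le\Pi\delta$. The holes will be, approximately, the sets $\{\rho\le r\}$.

\begin{lemma}\label{L:holes}
We can choose $a_3$ so that the following holds. Let $(\psi,\theta)$ be one of $(\psi_0^+,-\eta)$, $(\psi_1^+,-\eta)$, $(\psi_0^-,\eta)$, $(\psi_1^-,2\eta)$. There is a $C^2$ function $h$ on $(\sU\times\bR^m)\cap\{\rho>r/2\}$ such that $\theta\,\Delta_p(e^\psi h)\ge0$ and
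\begin{equation}\label{e:h}
\big|h-1+(1+\theta)^{1/(p-1)}(r/\rho)^\beta\big|\le\eta^2 .
\end{equation}
\end{lemma}

\begin{proof}
In this proof $\Pi$ does not depend on $\delta$, and $\nabla'$ is the gradient in $(x,t)$. Note that $\rho\le C\delta$. Let $\iota=\operatorname{sign}\theta$, $W=(1+\theta)V$, $G=|\nabla'\psi|$, and
\[
J=\omega^{-1}W\delta^m\rho^{1-m},\qquad\Phi=J\,\vartheta(\rho/\delta)\,(1+\iota\sqrt\rho),
\]
with $\vartheta$ as in Section \ref{s:pot}. Define $\gamma,\bar\gamma\ge0$ by
\[
(G^2+\gamma^2)^{\frac{p-2}2}\gamma=\Phi,\qquad(G^2+\bar\gamma^2)^{\frac{p-2}2}\bar\gamma=J .
\]
Let $k_0$ be the $\bZ^m$-periodization of $-\omega^{-1}|\xi|^{1-m}\vartheta'(|\xi|)$. It has mean $1$, so there is a smooth, even, periodic $\Gamma$ with $\Delta\Gamma=k_0-1$; its gradient vanishes on $\bZ^m$. Set
\[
h=1+h_1+h_2,\qquad h_1=-\int_\rho^\infty\gamma\,d\rho',\qquad h_2=\delta^2WG^{2-p}\,\Gamma(\xi/\delta).
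\]

We have $\Phi^{1/(p-1)}-G\le\gamma\le\Phi^{1/(p-1)}$. By \eqref{e:r},
\[
\int_\rho^\infty J^{1/(p-1)}d\rho'=(1+\theta)^{1/(p-1)}(r/\rho)^\beta,
\]
which is bounded for $\rho>r/2$ and is at most $\Pi\delta$ for $\rho\ge\delta/8$. So the left side of \eqref{e:h} is at most $\Pi\sqrt\delta$, and \eqref{e:h} holds for large $a_3$.

Next we bound the derivatives of $h$. As a function of $(\log\Phi,\log G)$, $\log\gamma$ has bounded first and second derivatives, and its derivative in $\log\Phi$ lies in $[1/(p-1),1]$. The same holds for $\bar\gamma$ and $J$. Hence $\gamma\le2\bar\gamma$, $G+\gamma\asymp G+\bar\gamma$, and $\rho^{1+\beta}\bar\gamma$ is non-increasing in $\rho$. Since $J\ge c\delta$, we also have $\bar\gamma\ge\delta/\Pi$ and $\rho\bar\gamma\ge\delta^2/\Pi$. It follows that, for $j=0,1,2$,
\begin{gather*}
|(\nabla')^j(h-1)|\le\Pi\rho\bar\gamma,\qquad|(\nabla')^j\nabla_\xi h_1|\le\Pi\bar\gamma,\qquad|(\nabla')^j\nabla_\xi h_2|\le\Pi\rho,\\
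|D_\xi^2h_1|\le C\bar\gamma/\rho,\qquad|D_\xi^2h_2|\le\Pi .
\end{gather*}

Let $Z=e^{-\psi}\nabla(e^\psi h)$ and $Y=e^{-\psi}D^2(e^\psi h)$, so that $e^{(1-p)\psi}\Delta_p(e^\psi h)=D\sA(Z):Y$. Put
\[
Z_0=(\nabla'\psi,\nabla_\xi h_1),\quad Y_1=0\oplus D_\xi^2h_1,\quad Y_2=\big((\nabla')^2\psi+\nabla'\psi\otimes\nabla'\psi\big)\oplus D_\xi^2h_2 .
\]
The bounds above give $|Z-Z_0|\le\Pi\rho|Z_0|$, $|Y-Y_1-Y_2|\le\Pi\bar\gamma$ and $|Y_1+Y_2|\le\Pi\bar\gamma/\rho$. As $|Z_0|^{p-2}\bar\gamma\asymp J$,
\[
D\sA(Z):Y=D\sA(Z_0):(Y_1+Y_2)+O(\Pi J).
\]
The first term is a radial divergence:
\[
D\sA(Z_0):Y_1=\rho^{1-m}\partial_\rho(\rho^{m-1}\Phi)=-Wk_0(\xi/\delta)(1+\iota\sqrt\rho)+\frac{\iota J\vartheta(\rho/\delta)}{2\sqrt\rho}.
\]
Treating the cases $\gamma\le G$ and $\gamma\ge G$ separately, and using $G\ge1$, we have $|D\sA(Z_0)-D\sA(\nabla'\psi,0)|\le CJ$. Hence
\[
D\sA(Z_0):Y_2=\sN[\psi]+W\big(k_0(\xi/\delta)-1\big)+O(\Pi J).
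\]
By Lemma \ref{L:psi}, $\iota(\sN[\psi]-W)\ge2\eta$. Adding,
\[
\iota\,D\sA(Z):Y\ge2\eta+\frac{J\vartheta(\rho/\delta)}{2\sqrt\rho}-\Pi J-\Pi\sqrt\delta .
\]
For $\rho\le\delta/8$ the second term dominates $\Pi J$ when $a_3$ is large, and for $\rho\ge\delta/8$ we have $J\le\Pi\delta$. So the right side is positive for large $a_3$.
\end{proof}

With $h=h_i^\pm$ given by this lemma, define
\[
U_i^+=e^{\psi_i^+}h_i^+,\qquad U_i^-=\big(e^{\psi_i^-}h_i^--e^{-5K/2}\big)_+ .
\]
We list the consequences of \eqref{e:h} that we need. In all cases $h\le2$, and $h\ge\frac12$ where $\rho\ge\delta/2$. The supersolutions $U_i^+$ satisfy
\begin{equation}\label{e:hplus}
h_i^+\ge\eta^2\quad\text{where }\rho\ge(1-\eta^2)r .
\end{equation}
Since $h_i^-<0$ for $r/2<\rho\le r$, the functions $U_i^-$, extended by zero to $\{\rho\le r\}$, are subsolutions in $\sU\times\bR^m$. Finally, $\log(r/\rho)$ has gradient at most $\Pi$ on $\{\rho>r/2\}$. Comparing \eqref{e:h} for $\theta=\eta$ and $\theta=2\eta$,
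\begin{equation}\label{e:hminus}
h_1^-(w)>0\quad\Longrightarrow\quad h_0^-\ge c\eta\ \text{ and }\ \rho>r\ \text{ on }B(w,1/\Pi)\cap(\sU\times\bR^m).
\end{equation}

\section{Proof of the failure of the BHP}\label{s:proof}

Let $n=d+m+1$. We write points of $\bR^n$ as $(x,\xi,t)$, with $t$ the vertical coordinate.

\subsection{The domain}

Write $[a]_0^1=\min(1,a_+)$. One trench is described by
\[
f_R(x,\xi)=-H\Big[\min\Big\{L+\nu H+1,\ 3K+1-L,\ \max\Big(1-L,\ \frac{\rho-(1-\eta^2)r}{\eta^2r}\Big)\Big\}\Big]_0^1 .
\]
This function has Lipschitz constant at most $\Pi$, and:
\begin{itemize}
\item $f_R=0$ unless $-\nu H-1<L<3K+1$;
\item $f_R=-H$ if $-\nu H\le L\le0$, or if $0\le L\le3K$ and $\rho\ge r$;
\item $f_R=0$ if $L\ge1$ and $\rho\le(1-\eta^2)r$.
\end{itemize}
So the trench consists of an empty well next to a forest of spikes.

Let $g_R(x')=X^{-1}f_R(X(x'-10\kappa e_z))$ for $x'=(x,\xi)$ in the strip $\{-2\le s\le0\}$. Since $\mu/\nu=o(\kappa)$, it is supported in $\{8\kappa\le z\le12\kappa\}$. It is bounded by $\kappa$ and has Lipschitz constant at most $\Pi=R^{a(8M+60)}$. Hence its H\"older seminorm is at most $1$ for the exponent
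\begin{equation}\label{e:alpha}
\alpha=\frac1{1+5pa(8M+60)},
\end{equation}
which does not depend on $R$. For $2<p\le3$, $a$ is bounded and $M\le24/(p-2)$, so $\alpha\ge c_0(p-2)$.

Choose large $R_1<R_2<\cdots$ such that $\kappa$ at least halves at each step. The supports of the $g_{R_i}$ are then disjoint, and $g=\sum_ig_{R_i}$ is $\alpha$-H\"older. Extend $g$ to be constant in $s$ on each side of the strip. Let
\[
\Omega=\{t>g\},\qquad\sQ=(-2,0)\times(-1,1)^{n-1},\qquad D=\Omega\cap\sQ,
\]
and let $x_*=(-1,0,\dots,0)\in\partial\Omega$ be the centre of $\sQ$. The function $g$ is locally Lipschitz off $\{z=0\}$ and vanishes for $z\le0$. So $D$ has an exterior cone at each boundary point. Let $u$ and $v$ be the $p$-harmonic functions in $D$ with continuous boundary values
\[
u=t-g,\qquad v=t_+\qquad\text{on }\partial D .
\]
Both are positive in $D$ and vanish on the graph of $g$. Also $u\ge t$ and $v\le1$.

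\subsection{Estimates in one trench}

Fix $R=R_i$. We translate and dilate by $X$, keeping the same names, so that the corresponding trench is given by $f_R$. Now $\sQ\subset\{s<0\}$ is a cube of side $2X$, and $u\ge t/X$. In the trench $u=(t-f_R)/X$ on $\partial\sQ$, while $v=0$ on $\partial D\cap\{t\le0\}$.

\begin{lemma}\label{L:poinc}
If $\phi\in W_0^{1,p}(D\cap\{-2<L<3K+1,\ t<0\})$, then $\lambda\|\phi\|_p\le C\|\nabla\phi\|_p$.
\end{lemma}

\begin{proof}
We may take $\phi$ smooth with compact support. It vanishes for $L\le-2$, and $\nu\le|\nabla L|\le2\nu$. So $\nu\|\phi\|_{L^p(\{L<2\})}\le C\|\nabla\phi\|_p$. Thus $\phi_1=[L-1]_0^1\,\phi$ satisfies $\|\nabla\phi_1\|_p\le C\|\nabla\phi\|_p$, and it vanishes where $\rho\le r/2$. Lemma \ref{L:cap} in the variable $\xi$, together with \eqref{e:r}, gives $\int V|\phi_1|^p\le C\int|\nabla_\xi\phi_1|^p$. Now use Proposition \ref{P:pot}(b) and $\lambda\le\nu$.
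\end{proof}

Let $E=c_1\kappa^2K/256$. Since $E\ge X$ and $\sigma_0K\ge\sqrt X$, both $e^E$ and $e^{\sigma_0K}$ exceed any fixed power of $R$. By the definition of $\sigma_1$,
\begin{equation}\label{e:gain}
\psi_1^+\ge\psi_0^++2E,\qquad\psi_1^-\le\psi_0^--2E\qquad\text{on }\{|t-t_0|=H/8\}.
\end{equation}
We will apply Lemma \ref{L:forget} with $I=\{|t-t_0|<3H/8\}$, $j=\lceil6pK\rceil$ and $\eps=E/j\asymp\kappa^2$, in the domains
\[
D^+=D\cap\{1<L<3K+1,\ t\in I\},\qquad D^-=D\cap\{-2<L<3K,\ t\in I\}.
\]
We have
\[
\frac{j}{\eps\lambda}\le\frac{C\mu X}{\kappa^2\lambda}=CHR^{-1/(15p)}=o(H),\qquad e^{-j}(2X)^n\le e^{-5pK}.
\]
So by Lemma \ref{L:poinc}, if $0\le U\le1$ is a subsolution and $S\ge0$ a supersolution in $D^\pm$, with $U\le S$ on $\partial D^\pm\cap\{t\in I\}$, then
\begin{equation}\label{e:forget}
\big\|(U-e^ES)_+\big\|_{L^p(D^\pm\cap\{|t-t_0|<H/4\})}\le e^{-5K}.
\end{equation}
In each of the next two lemmas we first use \eqref{e:forget} with the barrier of index $0$. We then remove the factor $e^E$ by comparison with the barrier of index $1$.

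\begin{lemma}\label{L:upper}
We have $v\le U_1^+$ in $D^+\cap\{|t-t_0|<H/8\}$.
\end{lemma}

\begin{proof}
In $D^+$ we have $\rho>(1-\eta^2)r$, so \eqref{e:hplus} applies. Where $L\le2$ it gives $U_i^+\ge\eta^2\exp(\sigma_0K/2-C\Lambda)\ge1\ge v$. At all other points of $\partial D^+\cap\{t\in I\}$ we have $v=0$. Thus \eqref{e:forget} holds with $U=v$ and $S=U_0^+$. By the comparison principle it remains to prove $v(w)\le U_1^+(w)$ for $w\in D^+$ with $|t-t_0|=H/8$ and $L>2$.

Take a ball $B(w,1/\Pi)$, contained in $\{1<L<3K+2,\ |t-t_0|<H/4\}$, on which $\psi_0^+$ oscillates by at most $1$. Extended by zero, $v$ is a subsolution in this ball and vanishes off $D^+$. Let $b=6\exp(E+\psi_0^+(w))\ge e^{-4K}$. By \eqref{e:forget}, the $L^p$ norm of $(v-b)_+$ on the ball is at most $e^{-5K}$. So (i) gives $v(w)\le2b$. By \eqref{e:hplus} and \eqref{e:gain}, $U_1^+(w)\ge\eta^2\exp(2E+\psi_0^+(w))\ge2b$.
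\end{proof}

\begin{lemma}\label{L:lower}
We have $u\ge U_1^-$ in $D^-\cap\{|t-t_0|<H/8\}$.
\end{lemma}

\begin{proof}
In $D^-$ we have $s<0$, so $z\le L/\nu$ and $\chi\le L/\Lambda+4$. Hence $\psi_i^-\le-0.9L-\sigma_0K/4$ there. In particular $U_i^-\le e^{-\sigma_0K/5}$ in $D^-$, and $U_i^-=0$ where $L\ge2.9K$.

Next we bound $u$ from below in the well. Let $L_0=L/|\nabla L|$. In the rectangle $\{-H/2<L_0<0,\ -15H/16<t<H\}$ take the planar $p$-harmonic function whose boundary values are a tent function of height $\kappa/16$ on the top side, and $0$ elsewhere. Regarded as a function on $\bR^n$, it lies below $u$ in $\sQ$. Indeed $u\ge\kappa$ on the top side, and $u=(t+H)/X\ge\kappa/16$ on the relevant part of $\partial\sQ$. By scaling, its value at the centre is $c\kappa$. A planar Harnack chain of length $O(\log X)$ now gives
\[
u\ge X^{-C}\ge U_i^-\quad\text{on }\overline{\sQ}\cap\{-2\le L\le-1,\ t\in I\}.
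\]
At any other point of $\partial D^-\cap\{t\in I\}$ where $U_i^->0$, we have $\rho>r$. Such a point lies on $\partial\sQ$, and $u\ge\kappa/8$ there. So $U_i^-\le u$ on $\partial D^-\cap\{t\in I\}$, and \eqref{e:forget} holds with $U=U_0^-$ and $S=u$. It remains to prove $u(w)\ge U_1^-(w)$ for $w\in D^-$ with $|t-t_0|=H/8$, $L>-1$ and $U_1^-(w)>0$.

Let $O=\{\rho>r,\ -2<L<3K,\ |t-t_0|<H/4\}$, so that $O\cap\sQ\subset D^-$. The function $\tilde u$ equal to $\min(u,\kappa/8)$ in $\sQ$, and to $\kappa/8$ outside $\sQ$, is a supersolution in $O$. By \eqref{e:gain}, $\exp\psi_0^-(w)\ge\frac12\exp(2E-5K/2)$. So by \eqref{e:hminus} there is a ball $B(w,1/\Pi)\subset O$ on which
\[
U_0^-\ge b:=c\eta\exp\psi_0^-(w),\qquad\text{and}\qquad e^{-3K}\le b\le\kappa/8 .
\]
By \eqref{e:forget}, the subset of this ball where $\tilde u<e^{-E}b/2$ has measure at most $(2e^{-2K})^p$. Therefore (ii) and \eqref{e:gain} give
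\[
u(w)\ge ce^{-E}b\ge c\eta\exp\big(E+\psi_1^-(w)\big)\ge U_1^-(w).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $w_R$ be the point
\[
s=-X,\quad z=K/\nu,\quad y_1=\dots=y_M=0,\quad\xi=(\delta/2,0,\dots,0),\quad t=t_0 .
\]
At this point $L=2K$, $\rho=\delta/2$, $\sigma_1=\sigma_0$, $\chi\ge K/\Lambda-4$ and $\psi_1^-\ge-2.1K$. By Lemmas \ref{L:upper} and \ref{L:lower}, $v\le2e^{\psi_1^+}$ and $u\ge\frac14e^{\psi_1^-}$ there. Since $\tau/\Lambda=\frac43R^4\sigma_0$,
\[
\log\frac{u(w_R)}{v(w_R)}\ge\tau\chi-2\sigma_0(K-\vp)-\log8\ge\big(\tfrac43R^4-10\big)\sigma_0K-C .
\]
The right side tends to infinity along $R=R_i$. In the original coordinates $w_R$ is within distance $C\kappa$ of $x_*$, so $w_{R_i}\to x_*$. Since $B(x_*,1)\subset\sQ$, and $\Omega$ is a H\"older domain of the order \eqref{e:alpha}, the theorem follows.
\end{proof}

\end{document}
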